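# A short proof of stable blow-up for the reduced inviscid primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collot, Ibrahim and Lin proved that the one-dimensional reduction of the inviscid primitive equations has a stable blow-up with profile $e^{-z}$, amplitude $(T-t)^{-1}$ and width $|\log(T-t)|^{-1}$. We give a short proof that uses only calculus and elementary ODE theory. We rederive the known solution formula along characteristics, and a single pointwise inequality then yields the profile and both scales. No smallness assumption is needed. The same argument recovers the refined expansion of Collot, Ibrahim and Qian, and the non-smooth blow-up theorem of Collot, Ibrahim and Lin.

## 1. Introduction

We study

$$
a_t+\Big(\int_0^Z a\Big)a_Z=a^2-2\int_0^1a^2\,dZ,\qquad \int_0^1a\,dZ=0,\qquad 0\le Z\le1. \tag{1}
$$

This system governs $a=-u_X|_{X=0}$ for solutions of the two-dimensional inviscid primitive equations whose horizontal velocity $u$ is odd in $X$. It is also known as the inviscid Proudman–Johnson equation.

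A *solution* on $[0,T)$ is a continuous function on $[0,T)\times[0,1]$ that is $C^1$ for $0<Z<1$ and satisfies (1) there. This class contains all classical solutions. When the maximal existence time $T$ is finite, we write

$$
\tau=T-t,\qquad \ell=|\log (T-t)|.
$$

The main theorem of [3] is the following.

**Theorem A** (Collot–Ibrahim–Lin [3, Theorem 1.1]). *There exist $\lambda_0^*,\delta>0$ such that for every $0<\lambda_0\le\lambda_0^*$ there is $\kappa>0$ with the following property. Suppose that the initial datum for (1) is*

$$
a_0(Z)=\frac{e^{-Z/\nu_0}}{\lambda_0}+\tilde a_0(Z),\qquad
\frac{2}{3\log\lambda_0^{-1}}\le\nu_0\le\frac{3}{2\log\lambda_0^{-1}},\qquad
\|\tilde a_0\|_{C^2([0,1])}\le\kappa .
$$

*Then the solution blows up at a finite time $T$, and there is $C>0$ such that*

$$
\sup_{0\le Z\le1}\big|\tau\,a(t,Z)-e^{-\ell Z}\big|\le C\ell^{-\delta}\qquad\text{for all }t\in[0,T). \tag{2}
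$$

### Previous work

The proof in [3] rescales the solution with two modulation parameters. It then closes a bootstrap, using a weighted energy estimate near $Z=0$ and a maximum principle away from it. It gives $\delta=1/3$. Ibrahim, Lin, Qian and Titi [6] extended this scheme to variable temperature.

The sharpest asymptotics I know of are due to Collot, Ibrahim and Qian [4, Theorem 1.1]. For an open set of $C^2$ data they find the next two terms in (2), of sizes $\ell^{-1}\log\ell$ and $\ell^{-1}$. They work in the modulated coordinates of [3] and prove weighted decay estimates for the linearized flow.

There is also an older Lagrangian approach to (1), going back to Childress, Ierley, Spiegel and Young [2]. Constantin [5] treated a related equation in a similar way. Sarria and Saxton [7, 8] derived a representation formula along characteristics. From it they obtained criteria for blow-up and global existence, and asymptotics along particle paths, including the logarithmic behaviour of the integral $F$ defined below. Blow-up from a boundary maximum is also studied in [9], and non-smooth self-similar solutions are constructed in [1].

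### What is new

**Theorem 1.** *Let $a_0\in C^2([0,1])$ have mean zero, and suppose that for some $c>0$*

$$
a_0(0)-a_0(x)\ge cx\qquad(0\le x\le 1). \tag{3}
$$

*Then (1) has a unique maximal solution with datum $a_0$. It blows up at a time $T\le 4/c$, and*

$$
\sup_{0\le Z\le1}\big|\tau\,a(t,Z)-e^{-\ell Z}\big|=O\Big(\frac{\log\ell}{\ell}\Big)\qquad\text{as }t\uparrow T. \tag{4}
$$

**Corollary 2.** *Theorem A holds with $\lambda_0^*=e^{-4}$, $\kappa=1/(2\lambda_0)$, and any $\delta\in(0,1)$.*

Condition (3) says exactly that $a_0$ attains its maximum only at $0$ and that $a_0'(0)<0$. It is an open condition, and it does not require $a_0$ to be close to the profile.

The representation formula we use is that of [7, 8], and we prove it in full in Section 2. To my knowledge, the new step is its conversion into a uniform description in the physical variable $Z$, in (7)–(10) below. This replaces the modulation equations, the energy estimate, the maximum principle and the bootstrap. The argument relies on the exact solvability of (1), so it does not replace those methods for the coupled systems of [6].

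Sections 2 and 3 contain the whole proof of Theorem A, including existence and uniqueness. Sections 4 and 5 are supplements.

## 2. The solution along characteristics

Let $a_0\in C([0,1])\cap C^1((0,1))$ have mean zero. For $s\ge0$ put

$$
g(x)=\max a_0-a_0(x),\qquad h(s,x)=\frac1{1+sg(x)},\qquad F(s)=\int_0^1h(s,x)\,dx .
$$

The function $F$ is smooth and positive on $[0,\infty)$, and $F(0)=1$. Define $T\in(0,\infty]$ and a smooth increasing bijection $t\mapsto s$ from $[0,T)$ onto $[0,\infty)$ by

$$
T=\int_0^\infty F(\sigma)^2\,d\sigma,\qquad t=\int_0^{s}F(\sigma)^2\,d\sigma . \tag{5}
$$

**Lemma 3** (cf. [7, 8]). *System (1) has a unique maximal solution with datum $a_0$, and its interval of existence is $[0,T)$. For $0<t<T$ there is a number $m(t)$ such that, for all $x\in[0,1]$,*

$$
sF(s)^2\,a(t,\gamma(t,x))=h(s,x)-m(t),\qquad\text{where}\quad \gamma(t,x)=\frac1{F(s)}\int_0^xh(s,y)\,dy . \tag{6}
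$$

*The map $\gamma(t,\cdot)$ is a diffeomorphism of $[0,1]$.*

**Proof.** *Formula and uniqueness.* Let $a$ be a solution on some interval $[0,T')$, and put $P(t)=2\int_0^1a^2\,dZ$. The velocity $\int_0^Za$ is $C^1$ in $Z$ and vanishes at $Z=0$ and $Z=1$. Its flow $\gamma(t,\cdot)$ is therefore a $C^1$ diffeomorphism of $[0,1]$ that fixes the endpoints.

Put $A=a(t,\gamma)$ and $\rho=1/\gamma_x$. For $0<x<1$ we have $\rho_t=-A\rho$ and $A_t=A^2-P$. Hence

$$
\rho_{tt}=P(t)\rho,\qquad \rho(0,x)=1,\qquad \rho_t(0,x)=g(x)-\max a_0 .
$$

This ODE is linear, and its coefficient does not depend on $x$. So

$$
\rho=p(t)+q(t)g(x),
$$

where $p$ and $q$ solve $y''=Py$ with $(p,p')(0)=(1,-\max a_0)$ and $(q,q')(0)=(0,1)$. By continuity this holds for all $x\in[0,1]$. Evaluating at a zero of $g$ shows that $p>0$.

The Wronskian $pq'-p'q$ equals $1$, so $s=q/p$ satisfies $s'=p^{-2}$ and $s(0)=0$. Now $\gamma_x=h(s,x)/p$, and $\int_0^1\gamma_x\,dx=1$ gives $p=F(s)$. Thus $s$ is the function defined by (5), $T'\le T$, and $\gamma$ is as in (6). Finally,

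$$
A=-\frac{\rho_t}{\rho}=-\frac{p'}p-\frac{s'g}{1+sg}=-\frac{p'}p+\frac{h-1}{sF^2}.
$$

This determines $a$ and proves (6).

*Existence.* Define $s$ by (5), and set

$$
p=F(s),\qquad q=sp,\qquad \rho=p+qg,\qquad \gamma=\int_0^x\frac{dy}{\rho},\qquad A=-\frac{\rho_t}\rho .
$$

Then $(t,x)\mapsto(t,\gamma)$ is a $C^1$ diffeomorphism of $[0,T)\times[0,1]$. So $a(t,\gamma)=A$ defines a function $a$ with the required regularity. It is $C^2$ up to the boundary if $a_0$ is.

Integrating $\gamma_{xt}=A\gamma_x$ in $x$ gives $\gamma_t=\int_0^\gamma a\,dZ$. At $x=1$ this shows that $a$ has mean zero. It also shows that $A_t$ is the left side of the evolution equation in (1), evaluated at $Z=\gamma$.

Since $pq'-p'q=p^2s'=1$, we have $q''=Pq$ with $P:=p''/p$. Hence $\rho_{tt}=P\rho$, that is, $A_t=A^2-P$. Differentiating $\int_0^1A\gamma_x\,dx=0$ in time gives $\int_0^1(2A^2-P)\gamma_x\,dx=0$. So $P=2\int_0^1a^2\,dZ$, and (1) holds.

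Finally, $a(0,\cdot)=-p'(0)-g$ differs from $a_0$ by a constant. Both functions have mean zero, so they are equal. ∎

## 3. Proof of the main theorem

From now on, $O(\cdot)$ refers to the limit $s\to\infty$, equivalently $t\uparrow T$. The implied constants may depend on $a_0$, but not on $x$ or $Z$.

**Proof of Theorem 1.** Put $b=-a_0'(0)\ge c$. By (3) and Taylor's theorem, there is a constant $M$ such that

$$
g(x)\ge cx,\qquad |g(x)-bx|\le Mx^2\qquad(0\le x\le1).
$$

Since $\int_0^\infty h^2\,ds=1/g$, Minkowski's integral inequality gives

$$
T^{1/2}=\|F\|_{L^2(0,\infty)}\le\int_0^1g^{-1/2}\,dx\le 2c^{-1/2}.
$$

*The profile.* The key inequality is

$$
\Big|h(s,x)-\frac1{1+sbx}\Big|=\frac{s\,|g(x)-bx|}{(1+sg(x))(1+sbx)}\le\frac{M}{bc\,s}. \tag{7}
$$

Put $k=k(s)=bsF(s)$. Multiply (7) by $bs$ and integrate over $[0,x]$. By the formula for $\gamma$ in (6),

$$
k\,\gamma(t,x)=\log(1+sbx)+O(x). \tag{8}
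$$

Taking $x=1$ gives $k=\log s+O(1)$. Exponentiating (8) and using (7) again gives

$$
e^{-k\gamma(t,x)}=\frac{1+O(x)}{1+sbx}=h(s,x)+O(1/s). \tag{9}
$$

Since $\gamma(t,\cdot)$ maps onto $[0,1]$, formula (6) becomes $sF^2a(t,Z)=e^{-kZ}-m+O(1/s)$ for all $Z\in[0,1]$. The mean of $a$ is zero and $e^{-k}=O(1/s)$, so $m=1/k+O(1/s)$. Therefore

$$
sF^2\,a(t,Z)=e^{-kZ}-\frac1k+O(1/s). \tag{10}
$$

*The two scales.* We have $F(\sigma)=(\log\sigma+O(1))/(b\sigma)$. By (5),

$$
\tau=\int_s^\infty\frac{(\log\sigma+O(1))^2}{b^2\sigma^2}\,d\sigma
=\frac{\log^2s+O(\log s)}{b^2s}
=sF^2\,\big(1+O(1/k)\big). \tag{11}
$$

Together with (10), this gives $\tau a(t,Z)=e^{-kZ}+O(1/k)$.

Taking logarithms in (11) gives $\ell=k-2\log k+O(1)$, and hence $k=\ell+2\log\ell+O(1)$. Since $|\partial_k e^{-kZ}|=Ze^{-kZ}\le1/k$,

$$
|e^{-kZ}-e^{-\ell Z}|\le|\log(k/\ell)|=O(\ell^{-1}\log\ell).
$$

This proves (4). In particular $\tau a(t,0)\to1$, so the solution blows up at time $T$. ∎

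**Proof of Corollary 2.** Let $\lambda_0\le e^{-4}$, so that $\nu_0\le3/8$. By concavity,

$$
1-e^{-x/\nu_0}\ge(1-e^{-1/\nu_0})\,x\ge\tfrac34x\qquad(0\le x\le 1).
$$

Since $|\tilde a_0'|\le 1/(2\lambda_0)$, it follows that

$$
a_0(0)-a_0(x)\ge\frac{3x}{4\lambda_0}-\frac{x}{2\lambda_0}=\frac{x}{4\lambda_0}.
$$

Theorem 1 applies and gives $T\le16\lambda_0<1/e$. Thus $\ell>1$ on $[0,T)$.

Fix $\delta\in(0,1)$. By (4), the bound (2) holds on some interval $[t_1,T)$. On $[0,t_1]$ both $a$ and $\ell$ are bounded, so (2) holds there after increasing $C$. ∎

This completes the proof of Theorem A.

**Remark (the size of $\kappa$).** The mean-zero condition is part of (1). In Theorem A it forces

$$
\int_0^1\tilde a_0\,dZ=-\frac{\nu_0(1-e^{-1/\nu_0})}{\lambda_0}.
$$

So the theorem has content only if $\kappa$ is not too small. Our value is large enough. The constant function with this mean has norm less than $3/(8\lambda_0)$. It is therefore an admissible $\tilde a_0$, and it remains so after adding any mean-zero function of $C^2$ norm at most $1/(8\lambda_0)$.

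**Remark (the hypothesis is nearly necessary).** Suppose that $a_0\in C^2([0,1])$ attains its maximum at a point $x_0$ with $a_0'(x_0)=0$. Then $g\le C(x-x_0)^2$, so $F(s)\ge c's^{-1/2}$ for large $s$, and $T=\infty$. This is the global existence mechanism of [7]. Hence, up to the symmetry $Z\mapsto1-Z$, Theorem 1 covers every $C^2$ datum that blows up, except those attaining their maximum at both endpoints.

## 4. Supplement: the next terms

Keeping one more term gives the expansion of [4, Theorem 1.1]. We obtain it for all data in Theorem 1, with an explicit constant.

**Proposition 4.** *Under the hypotheses of Theorem 1, put*

$$
K=\int_0^1\Big(\frac b{g(x)}-\frac1x\Big)dx,\qquad D=\log b-K,\qquad z=\ell Z .
$$

*Then*

$$
\tau a(t,Z)=e^{-z}-\frac{2\log\ell}{\ell}\,ze^{-z}+\frac{(2+Dz)e^{-z}-1}{\ell}+R(t,Z),
$$

*where $|R|+\ell^{-1}|R_Z|=O(\ell^{-2}\log^2\ell)$. In particular, the left side of (4) is asymptotic to $(2/e)\,\ell^{-1}\log\ell$, and (2) fails for $\delta=1$.*

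**Proof.** The function $b/g-1/x$ is bounded, and the definition of $k$ gives

$$
k-\log(1+sb)=\int_0^1\Big(\frac bg-\frac1x\Big)\frac{sg}{1+sg}\cdot\frac{sbx}{1+sbx}\,dx .
$$

The product of the last two fractions differs from $1$ by at most $2/(1+scx)$. Hence

$$
k(s)=\log(bs)+K+O(s^{-1}\log s).
$$

It follows that $k(su)=k(s)+\log u+O(s^{-1}\log s)$ uniformly for $u\ge1$. Therefore

$$
\tau=\frac1{b^2s}\int_1^\infty\frac{k(su)^2}{u^2}\,du=\frac{k^2+2k+O(1)}{b^2s}.
$$

Taking logarithms gives $\ell=k-2\log k+D+O(1/k)$. Since $sF^2=k^2/(b^2s)$, we obtain

$$
\frac{\tau}{sF^2}=1+\frac2\ell+O\Big(\frac{\log\ell}{\ell^2}\Big),\qquad
\eta:=\frac k\ell-1=\frac{2\log\ell-D}{\ell}+O\Big(\frac{\log\ell}{\ell^2}\Big). \tag{12}
$$

Next, differentiate (6) in $x$ to get $a_Z(t,\gamma)=-g'h/F$. Since $g'=b+O(x)$ and $xh=O(1/s)$, (9) gives

$$
sF^2a_Z(t,Z)=-ke^{-kZ}+O(k/s).
$$

So the error in (10) is $O(1/s)$ in the $C^1$ norm with respect to $z$.

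Now insert (12) into (10). Use $1/k=1/\ell+O(\ell^{-2}\log\ell)$, together with the Taylor expansion $e^{-(1+\eta)z}=(1-\eta z)e^{-z}+O(\eta^2)$, which holds in $C^1([0,\infty))$ as $\eta\to0$. This gives the stated expansion. The last assertion follows from $\max_{z\ge 0} ze^{-z}=1/e$. ∎

## 5. Supplement: the non-smooth profiles

Fix $\beta>0$ and put $\alpha=1/(1+\beta)$. Define $\phi_\beta$ on $[0,\infty)$ by

$$
\Psi(r)=\int_0^r\frac{du}{1+u^\alpha},\qquad \phi_\beta(\Psi(r))=\frac1{1+r^\alpha}\qquad(r\ge0).
$$

This is the profile of [3, Proposition 3.1], where the parameter is $\xi=r^\alpha$. Differentiating gives

$$
\phi_\beta'(\Psi(r))=-\frac{\alpha r^{\alpha-1}}{1+r^\alpha}.
$$

Thus $\phi_\beta$ is convex and decreases from $1$ to $0$. Since $\Psi(r)=r(1+O(r^\alpha))$ near $0$, we have $\phi_\beta(z)=1-z^\alpha+O(z^{2\alpha})$ as $z\to0$. With convexity, this shows that $\phi_\beta\in C^\alpha([0,\infty))$. Finally, $\Psi(r)\le r^{1-\alpha}/(1-\alpha)$ gives

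$$
\Big|\frac{d\log\phi_\beta}{d\log z}\Big|=\alpha r^{\alpha-1}\Psi(r)\le\frac1\beta . \tag{13}
$$

**Theorem 5.** *Let $0<\delta<\min(1,\beta)$, and let $a_0\in C([0,1])\cap C^1((0,1))$ have mean zero. Suppose that $g=a_0(0)-a_0$ is positive on $(0,1]$, and that for some $b>0$*

$$
g(x)=bx^\alpha\big(1+O(x^{\alpha\delta})\big)\qquad\text{as }x\to0 .
$$

*Put $L=\int_0^1dx/g$ and $\nu_\infty=b^{-1-\beta}L^{-1-2\beta}$. Then $T<\infty$, and there is $C>0$ such that*

$$
\sup_{0\le Z\le1}\Big|\tau a(t,Z)-\phi_\beta\Big(\frac{Z}{\nu_\infty\tau^\beta}\Big)\Big|\le C\tau^\delta\qquad\text{for all }t\in[0,T).
$$

**Proof.** We have $h\le (sg)^{-1}$ and $h\le(sg)^{-\delta}$. Also $g^{-1-\delta}$ is integrable, because $\alpha(1+\delta)<1$. Using the mean-zero condition in (6) to compute $m$, we get

$$
L-sF=\int_0^1\frac hg\,dx=O(s^{-\delta}),\qquad m=\frac1F\int_0^1h^2\,dx=O(s^{-\delta}).
$$

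By (5), $T$ is finite, and both $\tau$ and $sF^2$ equal $L^2s^{-1}(1+O(s^{-\delta}))$. Hence

$$
\tau a(t,\gamma)=h+O(s^{-\delta}). \tag{14}
$$

Put $r=(sb)^{1+\beta}x$ and $h_0=1/(1+sbx^\alpha)=\phi_\beta(\Psi(r))$. The ratio $h_0/h$ lies between $1$ and $g/(bx^\alpha)$, so $h=h_0\,e^{O(x^{\alpha\delta})}$. Integrating in $x$ gives

$$
\gamma=\frac{\Psi(r)}{(sb)^{1+\beta}F}\,e^{O(x^{\alpha\delta})}=\nu_\infty\tau^\beta\,\Psi(r)\,e^{O(x^{\alpha\delta}+s^{-\delta})}.
$$

By (13) and the bound $x^{\alpha\delta}h_0\le(sb)^{-\delta}$,

$$
\phi_\beta\Big(\frac{\gamma}{\nu_\infty\tau^\beta}\Big)=h_0\,e^{O(x^{\alpha\delta}+s^{-\delta})}=h+O(s^{-\delta}).
$$

Comparing with (14) proves the estimate near $T$. On compact subintervals of $[0,T)$ it follows from the boundedness of $a$. ∎

Theorem 5 contains the second theorem of Collot, Ibrahim and Lin [3, Theorem 1.3]. That theorem asserts an estimate of this form for mean-zero data

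$$
a_0=\lambda_0^{-1}\phi_\beta(\cdot/\nu_0)+\tilde a_0,\qquad 0<\lambda_0\le\lambda_0^*,\qquad 0<\nu_0\le\nu^*\lambda_0^\beta,\qquad\|\tilde a_0\|_{C^1}\le\kappa ,
$$

where $\nu^*>0$ is given, and $\lambda_0^*$ and $\kappa$ are to be chosen.

Choose $\lambda_0^*$ so small that $\phi_\beta(1/\nu_0)\le1/4$ for all such $\nu_0$, and take $\kappa=1/(2\lambda_0)$. Convexity of $\phi_\beta$ gives $g(x)\ge x/(4\lambda_0)$, as in the proof of Corollary 2. Moreover,

$$
g(x)=\lambda_0^{-1}\nu_0^{-\alpha}x^\alpha+O(x^{2\alpha}+x)\qquad\text{as }x\to0.
$$

Since $x=x^{\alpha(1+\beta)}$, Theorem 5 applies with every $0<\delta<\min(1,\beta)$.
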